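# Sharp bounds for zero entropy groups of compact Kähler manifolds, and the extremal case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Kähler manifold with $\kappa(X)\ge0$, whose Iitaka fibration has general fiber of dimension $e$ and irregularity $q$. We prove that every zero entropy subgroup of $\operatorname{Aut}(X)$ has virtual nilpotency class at most $\max\{q,e-q-1\}$, and deduce a logarithmic bound for its virtual derived length. Both bounds are optimal for all values of $\dim X$, $\kappa(X)$ and $q$. We also prove, in a stronger form, the conjecture of Dinh, Lin, Oguiso and Zhang on manifolds with $\kappa=0$ and $b_1\neq0$ that carry a group of essential nilpotency class $\dim X-1$. Finally we study the case $b_1=0$.

## 1. Introduction

By the work of Gromov and Yomdin, an automorphism of a compact Kähler manifold $X$ has zero entropy exactly when all its eigenvalues on $H^\bullet(X,\mathbb C)$ have modulus one. A group of such automorphisms is called a *zero entropy subgroup* of $\operatorname{Aut}(X)$. Dinh, Lin, Oguiso and Zhang [DLOZ1, DLOZ2] showed that the geometry of $X$ limits how far such a group can be from commutative. Here we find the exact limit when $\kappa(X)\geq0$.

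### 1.1. Essential and virtual invariants

For a group $H$, put $\Gamma_0H=H$ and $\Gamma_{i+1}H=[H,\Gamma_iH]$. Its nilpotency class $c(H)$ is the least $i$ with $\Gamma_iH=1$, and $\ell(H)$ denotes its derived length. Minimizing over subgroups of finite index gives the *virtual* invariants $c_{\rm vir}(H)$ and $\ell_{\rm vir}(H)$.

A zero entropy subgroup $G$ has a finite index subgroup acting unipotently on cohomology. The nilpotency class of its image in $\mathrm{GL}(H^{1,1}(X))$ is the *essential nilpotency class* $c_{\rm ess}(G,X)$; see [DLOZ1, §2]. It is at most $c_{\rm vir}(G)$. In [DLOZ1] it was conjectured that
$$c_{\rm ess}(G,X)\le\dim X-1. \tag{1.1}$$
Our starting point is the following result.

**Theorem 1.1** ([DLOZ2, Corollary 1.6 and Theorem 1.7]). *Let $G\le\operatorname{Aut}(X)$ have zero entropy, and put $e=\dim X-\kappa(X)$. Then $\ell_{\rm vir}(G)\le e$. If (1.1) holds for manifolds of dimension $e$ and Kodaira dimension zero, then $c_{\rm vir}(G)\le e$, and equality forces the Iitaka fibration to be bimeromorphic to a torus fibration.*

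### 1.2. Optimal upper bounds

Write $q(X)=b_1(X)/2$. We say that a complex torus is *of flag type* if it has a filtration by subtori whose successive quotients are mutually isogenous elliptic curves.

**Theorem 1.2.** *Let $X$ be a compact Kähler manifold with $\kappa(X)\ge0$, and let $F$ be a general fiber of a smooth model of its Iitaka fibration. Put*
$$e=\dim X-\kappa(X),\qquad q=q(F),\qquad r=\max\{q+1,\ e-q\}.$$
*Let $G\le\operatorname{Aut}(X)$ be a zero entropy subgroup.*

1. *We have $c_{\rm vir}(G)\le r-1$ and $\ell_{\rm vir}(G)\le\lceil\log_2r\rceil$.*
2. *For every triple $(\dim X,\kappa(X),q)$ that occurs, some pair $(X,G)$ attains both bounds.*
3. *If $c_{\rm vir}(G)=e\ge2$, then the very general fibers are all bimeromorphic to one and the same torus, which is of flag type.*

No conjecture is assumed. The bound $r-1$ is smaller than $e$ unless $q=e$, and it is about $e/2$ when $q$ is about $e/2$.

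### 1.3. Groups of essential nilpotency class $\dim X-1$

A *Q-torus* is the quotient of a complex torus by a finite group whose action is free in codimension one. Conjecture 1.8 of [DLOZ2] predicts that $X$ is bimeromorphic to a Q-torus whenever $\kappa(X)=0$, $b_1(X)\ne0$ and $c_{\rm ess}(G,X)=\dim X-1$. It is verified in [DLOZ2, Proposition 4.2] for projective $X$ with $K_X\sim_{\mathbb Q}0$, assuming (1.1). We prove it in general, and no quotient is needed.

**Theorem 1.3.** *Let $X$ be a compact Kähler manifold of dimension $n\ge1$ with $\kappa(X)=0$. Every zero entropy subgroup $G$ satisfies the optimal bound*
$$c_{\rm ess}(G,X)\le\max\{q(X),\ n-q(X)\}-1 .$$
*If $b_1(X)\ne0$ and $c_{\rm ess}(G,X)=n-1$, then the Albanese map is a bimeromorphic morphism onto a torus of flag type.*

K3 surfaces show that the conjecture needs $b_1\neq0$ when $n=2$, and [DLOZ2, §1.3] asks whether this remains so in higher dimension. Call a normal compact variety a *$G$-model* of $X$ if it is bimeromorphic to $X$ and a finite index subgroup of $G$ acts biregularly on it.

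**Theorem 1.4.** *For $n=3,4,5$ there are a projective $n$-fold $X$ with $\kappa(X)=b_1(X)=0$ and a zero entropy subgroup $G$ with $c_{\rm ess}(G,X)=n-1$, such that no $G$-model of $X$ is a Q-torus. For $n=3$ one can choose $X$ not bimeromorphic to any Q-torus.*

**Theorem 1.5.** *Let $X$ be a compact Kähler manifold of dimension $n\ge3$ with $\kappa(X)\geq0$, and let $G$ be a zero entropy subgroup with $c_{\rm ess}(G,X)=n-1$. Suppose that a finite index subgroup of $G$ fixes a non-constant meromorphic function.*

1. *$X$ has a $G$-model $Y/\mu_m$. Here $Y$ is a compact Kähler manifold with a locally free action of a complex torus of dimension $n-1$, and $\mu_m$ is a cyclic group of order $m\in\{1,2,3,4,6\}$ acting freely outside a finite set.*
2. *If $\kappa(X)=0$ and $n\ge6$, then $Y/\mu_m$ is a Q-torus.*

An invariant function always exists when $\kappa(X)>0$. For projective $X$ with $\kappa(X)=b_1(X)=0$, we obtain one from the following statements, announced in the recent preprints [O1] and [O2] respectively.

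* **(MM)** A projective generalized log canonical $\mathbb Q$-pair with pseudo-effective adjoint divisor has a minimal model.
* **(GA)** Let $(Z,\Delta)$ be a projective klt $\mathbb Q$-pair with $K_Z+\Delta$ pseudo-effective, and let $M$ be a nef $\mathbb Q$-Cartier divisor. If $K_Z+\Delta+M$ is nef, then it is numerically equivalent to a semiample divisor.

**Corollary 1.6.** *Grant (MM) and (GA). Let $X$ be a projective manifold of dimension $n\geq6$ with $\kappa(X)=0$. If some zero entropy subgroup $G$ has $c_{\rm ess}(G,X)=n-1$, then $X$ has a $G$-model which is a Q-torus.*

By Theorem 1.4, the number $6$ cannot be lowered. This corollary is the only statement that uses [O1, O2]. We do not settle its analogue for non-projective $X$ with $b_1(X)=0$, nor the non-equivariant question for $n=4,5$.

### 1.4. Methods and related work

The bounds rest on two facts. First, a unipotent group acts with class at most $d-1$ on the $(1,1)$-classes restricted to a $d$-dimensional fiber (Corollary 2.3). When the fiber is $X$ itself, this is (1.1); for us it is only a tool. The proof restricts to invariant nef classes, as in [Zh, DLOZ1]. It extends to groups the growth estimate of [DLOZ1, Theorem 1.1] for one automorphism; see [HJ] for recent refinements of that estimate.

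Second, when $\kappa(X)=0$, very little cohomology is lost on restriction to an Albanese fiber (Theorem 3.1). This is a cohomological form of the splitting predicted by Ueno's Conjecture K, which Kawamata [Ka] derived from good minimal models. Our proof uses no minimal models.

### 1.5. Notation

A *fibration* is a surjective morphism with connected fibers. We write $G|_V$ for the image of $G$ in the automorphism group of $V$, and $\operatorname{Aut}(X/B)$ for the automorphisms preserving every fiber of $X\to B$. The augmentation ideal of $\mathbb Z[G]$ is denoted by $I$, and $U_k$ is the group of lower unitriangular integral $k\times k$ matrices. Resolutions are always taken to be equivariant.

We freely use two facts from [DLOZ2, Lemmas 2.3 and 2.4]. Zero entropy and $c_{\rm ess}$ are preserved by equivariant generically finite dominant meromorphic maps. If $\kappa(X)\ge0$, then $\operatorname{Aut}^0(X)$ is compact.

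## 2. Preliminaries on unipotent actions

### 2.1. Lorentzian forms

**Lemma 2.1.** *Let $\mathcal C$ be a closed convex cone with non-empty interior and containing no line, in a finite dimensional real vector space $V\neq0$. Let $G\le \mathrm{GL}(V)$ be a unipotent group preserving $\mathcal C$.*

1. *If $g\in G$ and $(g-1)^2=0$, then $g=1$.*
2. *$G$ fixes a non-zero vector of $\mathcal C$. This vector can be chosen rational if $G$ preserves a $\mathbb Q$-structure.*

*Proof.* (1) For $x\in\mathcal C$ and all $m\in\mathbb Z$ we have $g^mx=x+m(g-1)x\in\mathcal C$. Hence $(g-1)x=0$.

(2) Let $W$ be a $G$-stable (rational) subspace of least dimension containing a non-zero (rational) vector $x\in\mathcal C$. Suppose $G|_W\ne1$, and pick a central element $z\ne1$ of $G|_W$. The last non-zero vector of the form $(z-1)^kx$ equals $k!\lim_{m\to\infty} m^{-k}z^mx$. It lies in $\mathcal C$ and in the smaller $G$-stable subspace $W^z$, a contradiction. ∎

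Let $\mathcal K\subset V$ be a non-empty open convex cone. A symmetric $d$-linear form $\Phi$ on $V$, with $d\geq1$, is *Lorentzian* if it is positive on $\mathcal K^d$ and, when $d\ge2$, every bilinear form $\Phi(\cdot,\cdot,c_3,\dots,c_d)$ with $c_i\in\mathcal K$ has at most one positive eigenvalue. Its *radical* is $R=\{x:\Phi(x,\cdot,\dots,\cdot)=0\}$.

**Proposition 2.2.** *If a unipotent group $G\le\mathrm{GL}(V)$ preserves $\mathcal K$ and a Lorentzian form of degree $d$, then $c(G|_{V/R})\le d-1$.*

*Proof.* We may assume that $R=0$ and that $G$ has a finite symmetric generating set. Let $|g|$ be one plus the word length of $g$. Fix $\omega\in\mathcal K$ and put $\lambda(x)=\Phi(x,\omega^{d-1})$.

For $c,c'\in\mathcal K$ we have $Cc-c'\in\mathcal K$ when $C$ is large. So, on arguments in $\overline{\mathcal K}$, replacing one fixed element of $\mathcal K$ by another changes $\Phi$ by a bounded factor. As $R=0$, it follows that $\lambda>0$ on $\overline{\mathcal K}\setminus\{0\}$. Thus $\overline{\mathcal K}$ contains no line, and $\lambda$ is comparable to a norm on it.

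We prove by induction on $d$ that
$$\lambda(g\omega)=O(|g|^{2d-2}). \tag{2.1}$$
This assertion is unaffected by dividing by the radical, and it is clear for $d=1$. Let $d\ge2$, and choose a $G$-fixed $L\in\overline{\mathcal K}\setminus\{0\}$. The invariant form $\Phi(L,\cdot,\dots,\cdot)$ is Lorentzian of degree $d-1$, by the previous paragraph and by continuity. So $\lambda'(x)=\Phi(L,x,\omega^{d-2})$ satisfies $\lambda'(g\omega)=O(|g|^{2d-4})$.

Let $s$ be a generator, $\omega'=s^{-1}\omega$ and $x\in\mathcal K$. Below, $C$ denotes constants independent of $x$. Put
$$\rho_j=\frac{\Phi(x,\omega'^{\,j},\omega^{d-1-j})}{\Phi(L,\omega'^{\,j},\omega^{d-1-j})},\qquad\text{so that}\qquad \rho_0=\frac{\lambda(x)}{\lambda(L)},\quad \rho_{d-1}=\frac{\lambda(sx)}{\lambda(L)}.$$
For $0\le j\le d-2$, let $Q=\Phi(\cdot,\cdot,\omega'^{\,j},\omega^{d-2-j})$ and $y=x-\rho_jL$. Then
$$Q(y,\omega)=0,\qquad Q(y,\omega')=(\rho_{j+1}-\rho_j)\,Q(L,\omega').$$
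The form $Q$ is negative semi-definite on $\omega^\perp$, and $Q(x,x),Q(L,L)\ge0$. By the Cauchy–Schwarz inequality,
$$(\rho_{j+1}-\rho_j)^2\le -C\,Q(y,y)\le C\rho_j\,Q(x,L)\le C\lambda(x)\lambda'(x).$$
Summing the differences gives $|\lambda(sx)-\lambda(x)|\le C\sqrt{\lambda(x)\lambda'(x)}$, whence
$$\sqrt{\lambda(sx)}\le\sqrt{\lambda(x)}+C\sqrt{\lambda'(x)}.$$
Applying this along a shortest word for $g$ yields $\sqrt{\lambda(g\omega)}=O(|g|\cdot|g|^{d-2})$, which is (2.1). Since $\mathcal K$ spans $V$, we get $\|g\|=O(|g|^{2d-2})$.

Now suppose $c=c(G)\ge1$, and choose an iterated commutator $z=[g_1,[g_2,\dots,g_c]]\ne1$. Then $z^{m^c}=[g_1^m,[g_2^m,\dots,g_c^m]]$ has word length $O(m)$. By Lemma 2.1 we have $(z-1)^2\ne0$, so $\|z^{m^c}\|$ grows at least like $m^{2c}$. Hence $c\le d-1$. ∎

**Corollary 2.3.** *Let $X$ be a compact Kähler manifold, and let $G\le\operatorname{Aut}(X)$ act unipotently on $H^{1,1}(X)$. Let $F\subset X$ be a connected closed submanifold of dimension $d\ge1$ whose class is $G$-invariant. Then $(g^*x-x)|_F=0$ for all $g\in\Gamma_{d-1}G$ and $x\in H^{1,1}(X)$.*

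*Proof.* Take $V=H^{1,1}(X,\mathbb R)$, its Kähler cone, and $\Phi(x_1,\dots,x_d)=\int_Fx_1\cdots x_d$. By the mixed Hodge–Riemann relations [DN], $\Phi$ is Lorentzian and its radical is the kernel of restriction to $F$. ∎

### 2.2. Tori

The next lemma refines [DLOZ2, Propositions 3.3 and 3.4].

**Lemma 2.4.** *Let $G$ act on a complex torus $T$ of dimension $d\ge1$, unipotently on $H=H^1(T,\mathbb Q)$.*

1. *We have $I^dH=0$. If $I^kH=0$, then $c(G|_H)\le k-1$ and $c(G|_T)\le k$.*
2. *If $I^{d-1}H\ne0$, then the quotients $I^jH/I^{j+1}H$, for $0\le j<d$, have dimension two. Any two consecutive ones are isomorphic through some $g^*-1$. In particular $T$ is of flag type.*

*Proof.* The $I^jH$ are Hodge substructures, so they have even dimension, and they decrease strictly until they vanish. A non-zero morphism between rank two Hodge structures of weight one is an isomorphism. This gives $I^dH=0$ and (2).

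By Kaloujnine's theorem, a group of automorphisms of an abelian group that acts trivially on the quotients of a filtration of length $k$ has class at most $k-1$. This bounds $c(G|_H)$. The filtration $I^jH$ corresponds to subtori $0=T_0\subset\dots\subset T_k=T$. Let the affine map $x\mapsto ux+b$ act on $T\times\mathbb Z$ by $(x,m)\mapsto(ux+mb,m)$. The filtration $T_0\subset\dots\subset T_k\subset T\times\mathbb Z$ then gives $c(G|_T)\le k$. ∎

### 2.3. Restriction to fibers

The following argument is that of [DLOZ2, Corollary 3.7].

**Lemma 2.5.** *Let $X\to B$ be a fibration of compact Kähler manifolds with $\operatorname{Aut}^0(X)$ compact, and let $G\le\operatorname{Aut}(X/B)$ have zero entropy. Then $c_{\rm vir}(G)=c_{\rm vir}(G|_F)$ for a very general fiber $F$.*

*Proof.* Neither side changes if we replace $G$ by its Zariski closure. Then $G$ has only countably many finite index subgroups $H$, by [DLOZ2, Lemma 2.1]. Each non-trivial group $\Gamma_iH$ acts non-trivially on a general fiber. So a very general $F$ satisfies $c(H|_F)=c(H)$ for all $H$. ∎

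## 3. The Albanese map in Kodaira dimension zero

In this section $X$ is a compact Kähler $n$-fold with $\kappa(X)=0$, and $a:X\to A$ is its Albanese map. Put $q=\dim A$.

By Wang's Kähler versions of theorems of Kawamata and Cao–Păun [Wa], the Albanese map of a manifold with $\kappa=0$ is a fibration, and Kodaira dimension is subadditive for fibrations over tori. A non-zero pluricanonical form on $X$ restricts to one on a general fiber. Hence a very general fiber $F$ of $a$ has $\kappa(F)=0$, and its own Albanese map is surjective.

Let $A^\circ\subset A$ be the set of regular values of $a$, and let $X^\circ=a^{-1}(A^\circ)$.

**Theorem 3.1.** *The kernel of $H^2(X,\mathbb Q)\to H^2(F,\mathbb Q)$ is spanned by $a^*H^2(A,\mathbb Q)$ and the classes of the prime divisors contained in $X\setminus X^\circ$.*

### 3.1. Line bundles coming from the base

The next proof follows ideas of Chen–Hacon [CH] and Schnell [Sn].

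**Lemma 3.2.** *Let $M$ be a pseudo-effective line bundle on $A$ admitting a non-zero map $a^*M\to(\Omega_X^1)^{\otimes N}$ for some $N\geq1$. Then $c_1(M)=0$.*

*Proof.* On a compact Kähler manifold with pseudo-effective canonical bundle, every torsion-free quotient of $(\Omega^1_X)^{\otimes N}$ has pseudo-effective determinant. This is [CP, Theorem 1.4], which builds on work of Campana–Păun and Ou. Dividing by the saturation of $a^*M$, we see that $kK_X-a^*M$ is pseudo-effective for some $k>0$.

Suppose $c_1(M)\neq0$. Then $M$ is numerically the pullback of an ample line bundle under a quotient map $A\to B$ with connected fibers, where $B$ is an abelian variety of positive dimension. Let $b:X\to B$ be the induced fibration. Then $K_X$ has a singular metric $e^{-\varphi}$ whose curvature dominates $b^*\omega_B$ for some Kähler form $\omega_B$.

Choose $0\ne\sigma\in H^0(X,mK_X)$ with $m\ge2$, and put $\psi=\frac1m\log|\sigma|^2$. Equip $(m-1)K_X$ with the weight $(m-1-\varepsilon)\psi+\varepsilon\varphi$, whose curvature dominates $\varepsilon b^*\omega_B$. Let $\mathcal J$ be its multiplier ideal. For small $\varepsilon>0$ the function $e^{(1+\varepsilon)\psi-\varepsilon\varphi}$ is locally integrable. Thus $\sigma$ is a section of
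$$\mathcal G=b_*(\mathcal O_X(mK_X)\otimes\mathcal J).$$

We use the Kollár–Nadel vanishing theorem [Fu]: if a singular metric $h$ on a line bundle $L$ has curvature at least $\varepsilon b^*\omega_B$, then $b_*(K_X\otimes L\otimes\mathcal J(h))$ has no higher cohomology. For every $\xi\in\operatorname{Pic}^0(B)$ it gives
$$h^0(\mathcal G\otimes\xi)=\chi(\mathcal G\otimes\xi)=\chi(\mathcal G)=h^0(\mathcal G)>0.$$
So there are divisors $D_\xi\in|mK_X+b^*\xi|$. They are pairwise distinct, since $b^*$ is injective. But $\kappa(X)=0$ forces $D_\xi+D_{-\xi}=2\operatorname{div}\sigma$, which leaves only finitely many possibilities for $D_\xi$. This is a contradiction. ∎

### 3.2. Monodromy

**Lemma 3.3.** *The monodromy of $\mathbb V=R^1a_*\mathbb Z|_{A^\circ}$ factors through a finite quotient of $\pi_1(A)$.*

*Proof.* We may assume that $q>0$ and $k:=q(F)>0$. Let $y_1,\dots,y_q$ be linear coordinates on $A$, and put $\eta=a^*(dy_1\wedge\dots\wedge dy_q)$. Let $\mathcal S\subset\Omega_X^{q+1}$ be the sheaf of forms whose wedge product with every $a^*dy_j$ vanishes. Put
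$$\mathcal E=a_*\mathcal S,\qquad M=\det\mathcal E.$$
Over $A^\circ$, the map $\alpha\mapsto\alpha\wedge\eta$ identifies the Hodge bundle $\mathbb V^{1,0}$ with $\mathcal E$.

A Kähler form $\omega$ on $X$ polarizes $\mathbb V_{\mathbb R}$, with Hodge metric $\|\alpha\|^2=\int_{X_y}i\alpha\wedge\bar\alpha\wedge\omega^{n-q-1}$. Up to a constant, the $L^2$ norm of $\alpha\wedge\eta$ is the $L^2$ norm of $\alpha$ for this metric and Haar measure. Holomorphic $L^2$ forms extend across analytic subsets. So the sections of $\mathcal E$ are exactly the sections of $\mathbb V^{1,0}$ that are locally $L^2$ on $A$.

*Step 1: $M$ is pseudo-effective.* By Griffiths' formula, the induced metric on $M|_{A^\circ}$ has semi-positive curvature. This curvature vanishes only if $\mathbb V^{1,0}$ is a flat subbundle.

Consider a general point of a divisorial component $D=\{t=0\}$ of $A\setminus A^\circ$. The nilpotent orbit theorem [Sd] gives a multivalued holomorphic frame $e_1,\dots,e_k$ of $\mathbb V^{1,0}$ with two properties:

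* a turn around $D$ multiplies $e_j$ by $e^{2\pi i\beta_j}$, where $0\le\beta_j<1$;
* the Gram matrix $h$ satisfies $C^{-1}\le h\le C\,\bigl|\log|t|\bigr|$.

By the $L^2$ description, the sections $t^{-\beta_j}e_j$ form a frame of $\mathcal E$. The weight of the metric on $M$ is therefore
$$\Bigl(\sum_j\beta_j\Bigr)\log|t|^2-\log\det h. \tag{3.1}$$
It is bounded above, so it extends plurisubharmonically across general points of $D$, and then across the remaining set of codimension two. We obtain a closed positive current $\Theta\in c_1(M)$.

*Step 2: $c_1(M)=0$.* The Albanese map of $F$ is surjective, so a basis of $H^{1,0}(F)$ is linearly independent at a general point of $F$. Evaluation therefore gives a non-zero meromorphic map $a^*M\dashrightarrow\bigwedge^k\Omega_X^{q+1}$.

This map is holomorphic over the locus where $\mathcal E$ is locally free. Since $\mathcal E$ is torsion-free, each polar divisor has image of codimension at least two in $A$. Along such a divisor $da$ has rank less than $q$, so $\eta$ vanishes there. Tensoring with a large power of $\eta$ thus removes the poles, and Lemma 3.2 applies.

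*Step 3: conclusion.* We now have $\Theta=0$, so $\mathbb V^{1,0}$ is flat. The monodromy preserves both a lattice and the Hodge metric, hence is finite. In Step 1 we may then take the $e_j$ to be flat eigenvectors of the local monodromy. Since (3.1) is pluriharmonic across $D$, all the $\beta_j$ vanish. So the loops around the divisors $D$ act trivially, and these loops normally generate the kernel of the surjection $\pi_1(A^\circ)\to\pi_1(A)$. ∎

### 3.3. Proof of Theorem 3.1

The listed classes clearly vanish on $F$. For the converse, use Lemma 3.3 to choose an isogeny $\tilde A\to A$ on which $\mathbb V$ becomes constant. Let $\pi:\tilde X=X\times_A\tilde A\to X$, and let $\tilde A^\circ$ and $\tilde X^\circ$ be the preimages of $A^\circ$. By Deligne's invariant cycle theorem, $H^1(\tilde X)\to H^1(F)$ is surjective. For this theorem, and for mixed Hodge theory in the Kähler setting, see [PS].

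Let $x\in H^2(X)$ vanish on $F$. The Leray spectral sequence of $\tilde X^\circ\to\tilde A^\circ$ has $E_2^{1,1}=H^1(\tilde A^\circ)\otimes H^1(F)$. Hence $\pi^*x|_{\tilde X^\circ}$ lies in the image of the map
$$H^2(\tilde A^\circ)\oplus\bigl(H^1(\tilde A^\circ)\otimes H^1(\tilde X)\bigr)\longrightarrow H^2(\tilde X^\circ)$$
given by pullback and cup product.

This map is a morphism of mixed Hodge structures, and our class lies in $W_2$. By strictness, it comes from $W_2$ of the source, which is the image of $H^2(\tilde A)\oplus(H^1(\tilde A)\otimes H^1(\tilde X))$. As $H^\bullet(\tilde A,\mathbb Q)=H^\bullet(A,\mathbb Q)$, we can write
$$\pi^*x=\pi^*a^*u+\sum_i\pi^*a^*v_i\smile w_i+[D].$$
Here $u\in H^2(A)$, $v_i\in H^1(A)$, $w_i\in H^1(\tilde X)$, and $D$ is a $\mathbb Q$-divisor supported outside $\tilde X^\circ$. Now apply $\pi_*$, and note that $\pi_*w_i\in H^1(X)=a^*H^1(A)$. ∎

## 4. Optimal bounds for the virtual invariants

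### 4.1. Proof of Theorem 1.3

Keep the notation of §3. Passing to a finite index subgroup, assume that $G$ is unipotent on cohomology and preserves each component of $X\setminus X^\circ$. Put $m=\max\{q,n-q\}-1$, and let $g\in\Gamma_mG$.

Since $\dim H^{1,0}(X)=q$, the element $g$ acts trivially on $H^1(X)$, and hence on $a^*H^2(A)$. By Theorem 3.1 it acts trivially on $K=\ker(H^2(X)\to H^2(F))$. On the other hand $(g^*-1)H^{1,1}(X)\subset K$. This follows from Corollary 2.3, and is obvious if $F$ is a point. Thus $(g^*-1)^2=0$ on $H^{1,1}(X)$. Lemma 2.1, applied to the nef cone, gives $g^*=1$ there. Hence $c_{\rm ess}(G,X)\le m$.

If $q>0$ and $c_{\rm ess}(G,X)=n-1$, then $q=n$, so the fibration $a$ is bimeromorphic. In this case the argument above shows that every element acting trivially on $H^1(X)$ acts trivially on $H^{1,1}(X)$. So $c(G|_{H^1(A)})\ge n-1$, and $A$ is of flag type by Lemma 2.4. Optimality is shown in §4.3. ∎

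### 4.2. Isotriviality

**Proposition 4.1.** *Let $f:X\to B$ be a fibration from a compact Kähler manifold onto a projective manifold, whose general fiber $F$ has $q(F)=d\ge2$. Suppose that $G\le\operatorname{Aut}(X/B)$ is unipotent on $H^1(F,\mathbb Q)$ and that $I^{d-1}H^1(F,\mathbb Q)\ne0$. Then the Hodge decomposition of $\mathbb V=R^1f_*\mathbb Q$ is flat over the set of regular values. The monodromy group acts on $H^{1,0}(F)$ as the group of scalars $\mu_m$, with $m\in\{1,2,3,4,6\}$.*

*Proof.* The group $G$ acts by automorphisms of the variation of Hodge structure $\mathbb V$. By Lemma 2.4, all the quotients $I^j\mathbb V/I^{j+1}\mathbb V$ are isomorphic to the rank two variation $\mathbb E=I^{d-1}\mathbb V$. Taking orthogonal complements for the real polarization gives $\mathbb V_{\mathbb R}\simeq\mathbb E_{\mathbb R}^{\oplus d}$. With its induced lattice, $\mathbb E$ defines a family of elliptic curves. It suffices to show that its $j$-invariant is constant.

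Suppose it is not. Cutting $B$ by general hyperplanes, we may assume that $B$ is a curve. Then $\mathbb E$ has infinite local monodromy at some point $p$, since otherwise $j$ would extend to a holomorphic function on $B$. After a finite base change and a resolution, $X_p$ has simple normal crossing support and the local monodromy is unipotent. Its logarithm $N$ commutes with $G$ and is non-zero on $\mathbb E$.

By the local invariant cycle theorem [PS, Chapter 11], the specialization map $H^1(X_p)\to H^1_{\lim}$ is a morphism of mixed Hodge structures with image $\ker N$. So it maps $W_0H^1(X_p)$ onto $W_0H^1_{\lim}=\operatorname{Im}N$.

Now $W_0H^1(X_p)$ is the first cohomology of the dual complex of $X_p$, on which $G$ acts through a finite group. The action on $\operatorname{Im}N$ is thus finite and unipotent, hence trivial. Therefore $N(I\mathbb V)=I(N\mathbb V)=0$. Since $d\ge2$, we have $\mathbb E\subset I\mathbb V$, a contradiction. ∎

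### 4.3. Proof of Theorem 1.2

(1) The group $G$ acts on the base of the Iitaka fibration through a finite group [NZ, Corollary 2.4]. After passing to a finite index subgroup and a resolution, the Iitaka fibration is a morphism $X\to B$ onto a projective manifold, and $G\le\operatorname{Aut}(X/B)$. The case $e=0$ is then clear.

Otherwise, a very general fiber $F$ has $\kappa(F)=0$, and $G|_F$ has zero entropy. Theorem 1.4 of [DLOZ2] states that, since $\operatorname{Aut}^0(F)$ is compact,
$$c_{\rm vir}(G|_F)=\max\bigl\{c_{\rm ess}(G|_F,F),\ c_{\rm vir}(G|_{\operatorname{Alb}F})\bigr\}.$$
By Theorem 1.3 and Lemma 2.4, this is at most $\max\{q,e-q-1\}=r-1$. Lemma 2.5 gives $c_{\rm vir}(G)\le r-1$. The $i$-th derived subgroup of any group $H$ lies in $\Gamma_{2^i-1}H$, and the bound on $\ell_{\rm vir}(G)$ follows.

(3) If $c_{\rm vir}(G)=e$, then $q=e$, so $F\to\operatorname{Alb}F$ is bimeromorphic. Shrink $G$ so that it is unipotent on $H^1(F)$. As $c(G|_{\operatorname{Alb}F})\ge e$, Lemma 2.4 gives $I^{e-1}H^1(F)\ne0$, and $\operatorname{Alb}F$ is of flag type. By Proposition 4.1, the Albanese tori of the smooth fibers are all isomorphic.

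(2) Necessarily $0\le q\le e$ and $(e,q)\ne(1,0)$. Fix such a pair, an elliptic curve $E$ and a non-torsion point $p\in E$. The group $G=U_{q+1}\times U_{e-q}$ acts faithfully on
$$(\{p\}\times E^q)\times E^{e-q}\subset E^{q+1}\times E^{e-q}.$$
It commutes with the map $\iota$ that translates the last coordinate of $E^q$ by a point of order two (if $q>0$) and acts as $-1$ on $E^{e-q}$. Let $F$ be a resolution of the quotient by $\iota$.

If $q>0$, the action of $\iota$ is free. If $q=0$, the quotient is a point or a Kummer variety of dimension at least two, which has canonical singularities. In all cases $\kappa(F)=0$ and $q(F)=q$. Being torsion-free, $G$ acts faithfully on $F$, and the action has zero entropy.

Every finite index subgroup of $U_k$, for $k\geq1$, has class $k-1$ and derived length $\lceil\log_2k\rceil$. So $X=B\times F$, with $B$ of general type and of any dimension, attains both bounds. For $e\geq1$ we also have $c_{\rm ess}(G,F)=\max\{q,e-q\}-1$, which shows that Theorem 1.3 is optimal. ∎

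## 5. Zero entropy subgroups of maximal essential nilpotency class

### 5.1. Examples: proof of Theorem 1.4

For $n=3,4,5$ put $k=6/(n-2)$, so that $k=6,3,2$ respectively. Choose polynomials $\alpha(t),\beta(t)$ such that $p=\beta^2-\alpha^3$ is square-free of degree $k$. For $k=2$ take $p=t^2-1$, and for $k=3$ take $p=1-t^3$. A general sextic also has this form, because the differential $(\dot\alpha,\dot\beta)\mapsto2\beta\dot\beta-3\alpha^2\dot\alpha$ is bijective at coprime $\alpha,\beta$ of degrees $2$ and $3$.

Consider the smooth projective curves
$$C:\ w^6=p(t),\qquad E:\ y^2=x^3+1.$$
The genus of $C$ is $2k-2\ge2$. Let $\zeta\in\mu_6$ act by $w\mapsto\zeta w$ and $(x,y)\mapsto(\zeta^{-2}x,\zeta^{-3}y)$. It multiplies holomorphic $1$-forms on $E$ by $\zeta$. The map $\phi=(\alpha/w^2,\beta/w^3):C\to E$ is equivariant and non-constant.

Let $X$ be a resolution of $(C\times E^{n-1})/\mu_6$. For $n=3$ it is birational to the fiber square of a rational elliptic surface, a construction going back to Schoen [So]. The action of $G=U_n$ on $E^n$ fixes the first coordinate. So it lifts along $\phi\times\mathrm{id}$ to $C\times E^{n-1}$, and then descends to $X$. Hence $G$ has zero entropy and $c_{\rm ess}(G,X)=n-1$. There are no invariant $1$-forms, so $b_1(X)=0$.

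*Kodaira dimension.* The fixed points of non-trivial elements of $\mu_6$ are isolated. By the Reid–Tai criterion, those with stabilizer of order at most $3$ give canonical singularities. There remain $k$ singular points of type $\frac16(1,\dots,1)$, one over each root of $p$.

Let $N$ be a positive multiple of $6$, and let $dz_i$ be a non-zero $1$-form on the $i$-th copy of $E$. The invariant $N$-canonical forms are of the shape $h(t)(dt\wedge dz_1\wedge\dots\wedge dz_{n-1})^{N}$. Blowing up a point of type $\frac16(1,\dots,1)$ shows that such a form is regular above it exactly when $h\,dt^N$ vanishes on $C$ to order at least $N(6-n)$.

So on $\mathbb P^1$ the form $h\,dt^N$ may have a pole of order $N(n-1)/6$ at each root of $p$. At infinity, where the ramification index is $6/k$, it may have a pole of order $N(1-k/6)$. The resulting line bundle has degree
$$N\Bigl(-2+\frac{k(n-1)}6+1-\frac k6\Bigr)=0.$$
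Hence $\kappa(X)=0$.

*No $G$-model is a Q-torus.* Suppose that $Z=T/\Gamma$ is one, where $\Gamma$ contains no non-trivial translation. The lattice of $T$ is then characteristic in the crystallographic group $\pi_1(Z_{\rm reg})$. So a finite index subgroup of $G$ lifts to a group $\tilde G\le\operatorname{Aut}(T)$, which fixes the meromorphic function $t$.

The polar divisor of $t$ is the pullback of an ample divisor on a quotient torus $T/T_0$, and $t$ factors through $T/T_0$. The group $\tilde G$ preserves this ample divisor, so it acts on $T/T_0$ through a finite group. By Lemmas 2.4 and 2.5,
$$n-1\le c_{\rm vir}(\tilde G)\le\dim T_0 .$$
Thus $E'=T/T_0$ is an elliptic curve.

The map $T\dashrightarrow X$ embeds the first cohomology of the fibers of $t:X\to\mathbb P^1$ into the constant local system $H^1(T_0)$, over a Zariski open subset of $E'$. So the monodromy $\mu_6$ becomes trivial on $E'$, and $E'\to\mathbb P^1$ lifts to $C$. This is impossible, since $C$ has genus at least two.

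*The case $n=3$.* Let $p$ be a very general sextic. We show that no three-dimensional torus dominates $X$.

Let $D$ be the curve $u^3=p(t)$, where $u=w^2$. Let $U\subset H^1(D,\mathbb C)$ be the four-dimensional eigenspace containing $dt/u$, and put $U'=U\otimes H^{2,0}(E^2)$. As $E$ has complex multiplication, $H^{2,0}(E^2)\oplus H^{0,2}(E^2)$ is rational. The invariant part of its tensor product with $H^1(D)$ is a rational Hodge substructure $V\subset H^3(X)$, with $V_{\mathbb C}=U'\oplus\overline{U'}$ and $V^{3,0}\ne0$.

As $p$ varies, the projective monodromy group of $U$ is a lattice in $\mathrm{PU}(1,3)$, by [DM]. The Hodge group of a very general member contains the connected algebraic monodromy group [An]. So the complexified Hodge group of $V$ lies between $\mathrm{SL}(U')$ and $\mathrm{GL}(U')$. Since $U'$ and $\overline{U'}$ are non-isomorphic irreducible representations and neither is real, $V$ is simple.

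Suppose $T\dashrightarrow X$ is dominant with $\dim T=3$. Then $T$ is an abelian threefold. Blowing up $T$ adds to $H^3$ only summands with $h^{3,0}=0$, so $V$ embeds in $H^3(T)=\bigwedge^3H^1(T)$. The Hodge group of $V$ is then a quotient of a reductive subgroup of $\mathrm{Sp}_6$, which gives an embedding $\mathfrak{sl}_4\subset\mathfrak{sp}_6$. But a non-trivial six-dimensional representation of $\mathfrak{sl}_4$ is either not self-dual, or is the irreducible orthogonal representation $\bigwedge^2\mathbb C^4$. This is a contradiction. ∎

### 5.2. Proof of Theorem 1.5

(1) Resolve the invariant function, take the Stein factorization and shrink $G$. We obtain a fibration $X\to C$ onto a curve, with $G\le\operatorname{Aut}(X/C)$. Put $d=n-1\ge2$.

A very general fiber $F$ has $\kappa(F)\ge0$, and $c_{\rm vir}(G|_F)=c_{\rm vir}(G)\ge d$ by Lemma 2.5. Theorem 1.2, applied to $F$, forces $\kappa(F)=0$ and $q(F)=d$. So $F\to\operatorname{Alb}F$ is bimeromorphic. As in the proof of Theorem 1.2(3), Proposition 4.1 applies after shrinking $G$.

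Let $C'\to C$ be the cyclic cover, with group $\mu_m$, that trivializes the monodromy. Let $X'$ be a resolution of the main component of $X\times_CC'$. It carries an action of $G\times\mu_m$. By the invariant cycle theorem, $q(X')=q(C')+d$. Hence
$$P=\operatorname{Alb}(X')\times_{\operatorname{Alb}(C')}C'$$
is a principal bundle over $C'$ under a torus $T$ of dimension $d$.

On a very general fiber, the natural map $X'\to P$ is the bimeromorphic map $F\to\operatorname{Alb}F$ followed by an isogeny. Let $X'\to Y\to P$ be its Stein factorization. Then $X'\to Y$ is bimeromorphic and $G\times\mu_m$ acts on $Y$, so $Y/\mu_m$ is a $G$-model of $X$.

The finite map $Y\to P$ is étale over a very general fiber of $P\to C'$. So its branch divisor is a union of fibers, and in particular is smooth. Locally the map is therefore $(s,z)\mapsto(s^l,z)$, where $z$ is a coordinate on $T$. It follows that $Y$ is a Kähler manifold, and that the vector fields of $T$ lift to $d$ pointwise independent vector fields on $Y$. They generate a locally free action of a finite cover of $T$, whose orbits are the reduced fibers of $Y\to C'$.

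Suppose that $1\ne\zeta\in\mu_m$ fixes $y\in Y$. By Proposition 4.1, $\zeta$ acts on the tangent space of the orbit of $y$ by a scalar different from $1$. It also acts non-trivially on $C'$, so its fixed locus near $y$ is contained in that orbit. Hence $y$ is an isolated fixed point.

(2) At such a point, all $n$ eigenvalues of $\zeta$ are non-trivial $m$-th roots of unity. So the age of $\zeta$ is at least $n/m\ge1$, and $Y/\mu_m$ has canonical singularities by the Reid–Tai criterion. The quotient map is étale in codimension one. Therefore $\kappa(Y)=\kappa(X)=0$.

By the ramification formula for $Y\to P$, the divisor $K_Y$ is $\mathbb Q$-linearly equivalent to the pullback of a $\mathbb Q$-divisor on $C'$. That divisor has degree zero, so $c_1(Y)=0$ in real cohomology. The tangent bundle of $Y$ has a trivial subbundle of rank $n-1$, so $c_2(Y)=0$. By Yau's theorem, $Y$ is a finite étale quotient of a torus.

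The lifts of $\mu_m$ to the universal cover $\mathbb C^n$ form a group of affine maps that acts freely in codimension one. Its translations form a normal lattice of finite index. Thus $Y/\mu_m$ is a Q-torus. ∎

### 5.3. Proof of Corollary 1.6

By Theorem 1.3 we may assume $q(X)=0$. Then numerical and $\mathbb Q$-linear equivalence agree on $X$ and on its klt models. Also $\operatorname{Aut}^0(X)=1$, so we may assume that $G$ is finitely generated, nilpotent and unipotent on cohomology. By Theorem 1.5, it suffices to find a non-constant rational function fixed by a finite index subgroup.

Lemma 2.1 gives a nef divisor $L\not\equiv0$ whose numerical class is fixed by $G$. After taking a multiple, its linear equivalence class is fixed as well. By (MM), $X$ has a $\mathbb Q$-factorial terminal minimal model $Z$, and $K_Z\sim_{\mathbb Q}0$ by (GA). Birational self-maps of $Z$ are isomorphisms in codimension one. So $G$ fixes the class of the pushforward $L_Z$ of $L$.

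For small rational $\varepsilon>0$, the generalized pair on $Z$ with zero boundary and nef part $\varepsilon L$ is klt. Let $Z\dashrightarrow Z'$ be a minimal model of it, given by (MM). Then $Z'$ is klt, $K_{Z'}\sim_{\mathbb Q}0$, and $L_{Z'}$ is nef. Sufficiently divisible multiples of $L_Z$ and $L_{Z'}$ have the same sections.

On a common resolution, the pullback of $L_{Z'}$ is the pullback of $L$ plus an effective divisor, by the negativity lemma. Hence $L_{Z'}\not\equiv0$. By (GA) it is semiample. A multiple of $L_Z$ therefore defines a $G$-equivariant rational fibration $X\dashrightarrow B\subset\mathbb P^N$, with $\dim B>0$ and $G$ acting linearly on $\mathbb P^N$.

Lo Bianco's theorem [LB] concerns a birational map of a projective manifold with $\kappa\ge0$ that preserves a fibration. It states that if the induced automorphism of the base preserves a big line bundle, then it has finite order. So $G|_B$ is a finitely generated nilpotent torsion group, hence finite. Any non-constant rational function on $B$ gives the required function. ∎
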